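\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Depth and regularity formulas]{A short proof of the depth and
regularity formulas modulo a linear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caviglia, H\`a, Herzog, Kummini, Terai and Trung expressed the depth and the
regularity of an ideal $I=J+fH$, where the linear form $f$ is a
non-zerodivisor modulo $J$, through those of $I:f$ and $(I,f)$. We give a
short proof of their theorem, based on the fact that multiplication by $f$ is
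zero on $\Tor(-,k)$. Their formulas for a monomial ideal and a monomial $f$
follow at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal of the standard graded polynomial ring
$R=k[x_1,\dots,x_n]$, where $k$ is a field. A common way to study $R/I$ is to
choose a form $f$ and pass to the ideals $I:f$ and $(I,f)$. Their depths and
Castelnuovo--Mumford regularities always give bounds for those of $I$, and one
would like to know when they give the exact values.

Dao, Huneke and Schweig \cite[Lemmas 2.10 and 5.1]{DHS} obtained exact values
when $f$ is a variable and $I$ is a monomial ideal (squarefree, in the case of
depth). Their arguments use multigraded Betti numbers. Caviglia, H\`a, Herzog,
Kummini, Terai and Trung \cite[Theorem 3.1]{C} then found the following
generalization, of which we give a simpler proof.
\medskip

\noindent{\bf Theorem \ref{main}.}
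Let $J,H\subseteq R$ be homogeneous ideals, let $f$ be a linear form which is
a non-zerodivisor of $R/J$, and put $I=J+fH$. Then
\begin{enumerate}[\indent (i)]
\item $\depth R/I\in\{\depth R/(I:f),\ \depth R/(I,f)\}$,
\item $\reg R/I\in\{\reg R/(I:f)+1,\ \reg R/(I,f)\}$.
\end{enumerate}
\medskip

The proof in \cite{C}, the only one we know in this generality, goes through a
deformation. It adjoins a variable $x$ and forms the ideal $Q=(J,xH)$ of
$R[x]$. It shows that $x-f$ is a non-zerodivisor of $R[x]/Q$ by writing $Q$ as
an intersection of two ideals and examining their associated primes. It then
transfers depth and regularity from $R/I$ to $R[x]/Q$, to $Q$, and to $Q/xQ$,
and finally decomposes $Q/xQ$ as an $R$-module.

All of these steps can be replaced by one observation. If $\iota$ denotes the
inclusion of $(J+H)/J$ in $R/J$, then
\[
R/(I:f)=\operatorname{coker}(\iota),\qquad R/I=\operatorname{coker}(f\iota),
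\]
and $f\iota$ is zero on $\Tor^R(-,k)$ because $f$ annihilates $k$. The theorem
follows by comparing the two cokernels.

The tools are known, and our contribution is only this route to the theorem.
Maps that vanish on Tor underlie the Betti splittings of Francisco, H\`a and
Van Tuyl \cite{FHV}. Their effect on projective dimension and regularity is
recorded by Nguyen and Vu \cite[Section 3.1]{NV}, whose terminology we adopt.
Ideals of the form $J+fH$ also occur in liaison theory as basic double links,
and Migliore, Nagel and R\"omer \cite[Section 3]{MNR} study the cancellations
in a closely related mapping cone. The module $(J+H)/J$, the intermediate
formulas \eqref{key} below, and the final case distinction for the regularity
already appear in \cite{C}.

Our argument needs no new idea when $f$ has higher degree
(Corollary \ref{degree}). It also gives the comparison of $I$ with $I:f$ and
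$(I,f)$ for monomial $I$ and $f$ (Theorem \ref{monomial}), which is derived in
\cite{C} from Takayama's formula for local cohomology.

\section{Preliminaries}

All modules are finitely generated graded $R$-modules. Write
$\beta_{i,j}(M)=\dim_k\Tor_i^R(M,k)_j$. We use the standard descriptions
\begin{align*}
\pd M&=\max\{i \mid \beta_{i,j}(M)\neq0\text{ for some }j\},\\
\depth M&=n-\pd M,\\
\reg M&=\max\{j-i \mid \beta_{i,j}(M)\neq0\}
\end{align*}
(see \cite[Chapters 19 and 20]{E}), with $\pd 0=\reg 0=-\infty$ and
$\depth 0=\infty$. A homomorphism $\varphi$ is \emph{Tor-vanishing} if
$\Tor_i^R(\varphi,k)=0$ for all $i$.

We need only the usual estimates for a short exact sequence, together with
their well-known cases of equality. The proof is included for completeness.

\begin{lemma}\label{exact}
If $0\to L\xrightarrow{\varphi}M\to C\to0$ is a graded exact sequence, then
\begin{enumerate}[\indent \rm (i)]
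\item $\depth C\ge\min\{\depth M,\depth L-1\}$, with equality if $\varphi$ is
Tor-vanishing or if $\depth L\neq\depth M$,
\item $\reg C\le\max\{\reg M,\reg L-1\}$, with equality if $\varphi$ is
Tor-vanishing or if $\reg L\neq\reg M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_{i,j}$ be the rank of $\Tor_i^R(\varphi,k)$ in degree $j$. By the long
exact sequence of Tor,
\[
\beta_{i,j}(C)=\big(\beta_{i,j}(M)-r_{i,j}\big)
+\big(\beta_{i-1,j}(L)-r_{i-1,j}\big),
\]
and both summands are non-negative. This gives the two inequalities, and they
are equalities if all $r_{i,j}$ vanish.

If $\pd L\neq\pd M$, choose a nonzero Betti number $\beta_{i,j}$ realizing the
larger of the two values. The other module has $\beta_{i,j}=0$, so
$r_{i,j}=0$. Hence $\beta_{i,j}(C)\neq0$ if the larger value belongs to $M$,
and $\beta_{i+1,j}(C)\neq0$ if it belongs to $L$. In both cases the bound in
(i) is attained. The same argument with $\reg$ in place of $\pd$ completes the
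proof of (ii).
\end{proof}

\section{Depth and regularity for a linear form}

We now prove the theorem of \cite{C}.

\begin{theorem}\label{main}
Let $J,H\subseteq R$ be homogeneous ideals, let $f$ be a linear form which is
a non-zerodivisor of $R/J$, and put $I=J+fH$. Then
\begin{enumerate}[\indent \rm (i)]
\item $\depth R/I\in\{\depth R/(I:f),\ \depth R/(I,f)\}$,
\item $\reg R/I\in\{\reg R/(I:f)+1,\ \reg R/(I,f)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $A=R/J$ and $N=(J+H)/J\subseteq A$, so that $R/I=A/fN$. Since $f$ is a
non-zerodivisor of $A$, we have $fN:_Af=N$, and there are exact sequences
\begin{gather}
0\longrightarrow N\overset{\iota}{\longrightarrow}A\longrightarrow R/(I:f)
\longrightarrow0,\label{first}\\
0\longrightarrow N(-1)\overset{f\iota}{\longrightarrow}A\longrightarrow R/I
\longrightarrow0.\label{second}
\end{gather}
As $f$ annihilates $k$, we have
$\Tor_i^R(f\iota,k)=f\cdot\Tor_i^R(\iota,k)=0$ for all $i$. So
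Lemma \ref{exact}, applied to \eqref{second}, gives
\begin{equation}\label{key}
\begin{aligned}
\depth R/I&=\min\{\depth A,\depth N-1\},\\
\reg R/I&=\max\{\reg A,\reg N\}.
\end{aligned}
\end{equation}
The special case $H=R$ of \eqref{key} says that $R/(I,f)=A/fA$ has depth
$\depth A-1$ and regularity $\reg A$.

(i) If $\depth N=\depth A$, then $\depth R/I=\depth A-1=\depth R/(I,f)$.
Otherwise Lemma \ref{exact}(i), applied to \eqref{first}, gives
\[
\depth R/(I:f)=\min\{\depth A,\depth N-1\}=\depth R/I.
\]

(ii) If $\reg N\le\reg A$, then $\reg R/I=\reg A=\reg R/(I,f)$. Otherwise
Lemma \ref{exact}(ii), applied to \eqref{first}, gives
\[
\reg R/(I:f)=\reg N-1=\reg R/I-1.\qedhere
\]
\end{proof}

The proof has also shown that $I:f=J+H$, $\depth R/(I,f)=\depth R/J-1$ and
$\reg R/(I,f)=\reg R/J$. Substituting these gives the second formulation of
the theorem found in \cite{C}.

\begin{remark}
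The ring structure of $A$ played no role. The same proof compares $A/fN$ with
$A/N$ and $A/fA$ for any graded modules $N\subseteq A$ such that $f$ is a
non-zerodivisor of $A$.
\end{remark}

For forms of higher degree only a shift changes. This recovers
\cite[Corollary 3.2]{C}.

\begin{corollary}\label{degree}
In Theorem \ref{main}, let $f$ have any degree $d\ge1$. Then {\rm (i)} still
holds, and either $\reg R/I=\reg R/(I:f)+d$ or
\[
\reg R/J\le\reg R/I\le\reg R/J+d-1.
\]
\end{corollary}

\begin{proof}
Replace $N(-1)$ by $N(-d)$ in \eqref{second}. The argument for depth is
unaffected, while now $\reg R/I=\max\{\reg A,\reg N+d-1\}$. If
$\reg N\le\reg A$, this gives the displayed inequalities. Otherwise
$\reg R/I=\reg N+d-1$, and $\reg R/(I:f)=\reg N-1$ as before.
\end{proof}

We return to linear forms. The two sequences also help to decide which
alternative of the theorem occurs.

\begin{corollary}\label{precise}
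Under the hypotheses of Theorem \ref{main},
\begin{enumerate}[\indent \rm (i)]
\item $\depth R/I\le\depth R/(I:f)$,
\item $\reg R/I\ge\max\{\reg R/(I:f),\reg R/(I,f)\}$,
\item $\reg R/I=\reg R/(I:f)+1$ if $\reg R/(I:f)>\reg R/(I,f)$,
\item $\reg R/I=\reg R/(I,f)$ if $\reg R/(I:f)<\reg R/(I,f)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) and (ii), compare \eqref{key} with the inequalities of
Lemma \ref{exact} for \eqref{first}, and recall that $\reg R/(I,f)=\reg A$.
Parts (iii) and (iv) follow from (ii) and Theorem \ref{main}(ii).
\end{proof}

\section{Depth and regularity for a monomial}

Let $I$ be a monomial ideal and $x$ a variable. Sorting the monomial
generators of $I$ according to whether $x$ divides them, we can write
$I=J+xH$, where no generator of $J$ involves $x$. Then $x$ is a
non-zerodivisor of $R/J$. So Theorem \ref{main} and Corollary \ref{precise}
apply with $f=x$, and together they contain \cite[Theorem 4.7]{C}.

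We can now pass to arbitrary monomials. In the next result, the two
inequalities of (i) are due to Rauf \cite{Ra} and Seyed Fakhari \cite{SF},
respectively, and (ii) is \cite[Theorem 4.3]{C}.

\begin{theorem}\label{monomial}
For every monomial ideal $I$ and every monomial $f$,
\begin{enumerate}[\indent \rm (i)]
\item $\depth R/I\le\depth R/(I:f)$ and $\reg R/I\ge\reg R/(I:f)$,
\item $\depth R/I\in\{\depth R/(I:f),\ \depth R/(I,f)\}$, and the first value
is taken whenever $\depth R/(I,f)\ge\depth R/(I:f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ideal $I:f$ is obtained from $I$ by successive colons by variables, and
every intermediate ideal is monomial. Thus (i) follows from
Corollary \ref{precise}(i) and (ii).

For (ii), we may assume by (i) that $\depth R/I<\depth R/(I:f)$. Then
Lemma \ref{exact}(i), applied to
\[
0\longrightarrow \big(R/(I:f)\big)(-\deg f)\overset{f}{\longrightarrow}R/I
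\longrightarrow R/(I,f)\longrightarrow0,
\]
shows that $\depth R/(I,f)=\depth R/I<\depth R/(I:f)$. This proves both
assertions.
\end{proof}

\end{document}
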